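\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Con}[1]{(\mathrm{C}_{#1})}

\begin{document}

\title{A Sharp Replacement for the Homogeneity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Homogeneity Conjecture of J.A. Wolf proposed to detect the homogeneous quotients $\Gamma\backslash M$ of a simply connected homogeneous Riemannian manifold by the distances between the points of a $\Gamma$-orbit. It is now known to be false. We prove that it becomes true, for every $M$, when equality of distances is replaced by congruence. To be precise, $\Gamma\backslash M$ is homogeneous if and only if, for any $\gamma_1,\dots,\gamma_N\in\Gamma$, the configurations $(\gamma_1x,\dots,\gamma_Nx)$, $x\in M$, are mutually congruent, where $N=\max\{3,b_1(\Gamma\backslash M)+1\}$. This number of points is the smallest possible for each value of the first Betti number. We also construct, for every $k$, a closed inhomogeneous manifold whose covering spaces with $k$-generated fundamental group are all homogeneous.
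\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find a correct form of a conjecture of J.A. Wolf, which stood for more than sixty years and has recently been disproved. Let $M$ be a connected simply connected Riemannian manifold, and $\Gamma$ a group of isometries acting freely and properly discontinuously on $M$. We call $\Gamma\backslash M$ a {\it Riemannian quotient}. If $M$ is homogeneous, then $\Gamma\backslash M$ is locally homogeneous, and the problem is to recognize, by a simple geometric condition, when it is globally homogeneous. An isometry $\gamma$ is a {\it Clifford-Wolf translation} (or a {\it CW-translation}) if its displacement $d(x,\gamma x)$ does not depend on $x$. The subject starts from the following observation (see \cite{Wo1960,Wo2023}).

\begin{proposition}\label{prop-wolf}
A Riemannian quotient $\Gamma\backslash M$ is homogeneous if and only if the centralizer of $\Gamma$ in the isometry group of $M$ is transitive. In this case $\Gamma$ consists of CW-translations.
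\end{proposition}

Wolf proposed that the last condition is also sufficient.
\smallskip

\noindent{\bf Homogeneity Conjecture}\quad{\it If $M$ is homogeneous and $\Gamma$ consists of CW-translations, then the Riemannian quotient $\Gamma\backslash M$ is homogeneous.}
\smallskip

Wolf proved this for space forms \cite{Wo1960,Wo1961}, for symmetric spaces \cite{Wo1962} (see also the work of H. Freudenthal \cite{Fr1963} and V. Ozols \cite{Oz1974}), and in nonpositive curvature \cite{Wo1964}. S. Deng and J.A. Wolf treated symmetric Finsler spaces \cite{DW2013}, and many other cases are surveyed in \cite{Wo2023}. In 2025, M. Xu and S. Deng found a counter example, with a left invariant metric on $\mathrm{Sp}(2)$ \cite{XD2025}. A.K. Nguyen then gave counter examples on $\mathrm{Sp}(n)$ and $\mathrm{SU}(2n)$ \cite{Ng2026}, and Z. Yan and H. Zhang gave normal homogeneous ones \cite{YZ2026}. For normal homogeneous spaces of compact simple Lie groups, Z. Yan, H. Zhang and S. Zhang have determined all the counter examples for which $\Gamma$ lies in the connected isometry group \cite{YZZ2026}.

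These results leave the original problem without a general answer. Our answer is based on the following reading of the conjecture. The group $\Gamma$ consists of CW-translations exactly when the mutual distances in each configuration $(\gamma_1x,\dots,\gamma_kx)$ are independent of $x$. In a space form, configurations with the same mutual distances are congruent. In other homogeneous spaces they need not be. So for each $k\geq1$ we consider the condition
\begin{itemize}
\item[$\Con{k}$] {\it for any $\gamma_1,\dots,\gamma_k\in\Gamma$ and any $x,y\in M$, there is an isometry $g$ of $M$ such that $g(\gamma_ix)=\gamma_iy$ for $1\leq i\leq k$.}
\end{itemize}
Here $g$ may depend on the $\gamma_i$, and it is not required to commute with any of them. Clearly $\Con{k+1}$ implies $\Con{k}$, and $\Con{1}$ says that $M$ is homogeneous. We write $\Con{\infty}$ when $\Con{k}$ holds for all $k$. Our main result is the following.

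\begin{theorem}\label{main-thm}
Let $\Gamma\backslash M$ be a Riemannian quotient with first Betti number $b=\dim\mathrm{Hom}(\Gamma,\R)$, and set $N=\max\{3,b+1\}$. Then the following statements are equivalent:
\begin{enumerate}
\item $\Gamma\backslash M$ is homogeneous;
\item the condition $\Con{N}$ holds;
\item any two $\Gamma$-orbits are congruent subsets of $M$.
\end{enumerate}
If $\Gamma$ is cyclic, they are also equivalent to $\Con{2}$.
\end{theorem}

There is no assumption on the metric, on compactness, or on the isometry group, and $\Gamma$ need not lie in its identity component. The theorem also holds for Finsler metrics (see Remark \ref{rem-finsler}). For space forms it reduces to Wolf's theorem. For a finite group $\Gamma$, the conjecture asked that the triangles $(x,\alpha x,\beta x)$ have constant side lengths for all $\alpha,\beta\in\Gamma$, and Theorem \ref{main-thm} says that the right condition is that they be congruent. We do not classify the spaces on which the original conjecture holds.

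The dependence of $N$ on the Betti number is unavoidable, as our second theorem shows.

\begin{theorem}\label{sharp-thm}
$(1)$ For every integer $b\geq0$, there is an inhomogeneous Riemannian quotient with first Betti number $b$ which satisfies $\Con{N-1}$, where $N=\max\{3,b+1\}$.

$(2)$ For every integer $k\geq1$, there is a closed inhomogeneous Riemannian manifold such that each of its Riemannian covering spaces whose fundamental group can be generated by $k$ elements is homogeneous.
\end{theorem}

By (2), no criterion which examines a fixed number of deck transformations at a time can characterize homogeneity, whatever it requires of them. In all our examples, $M$ is a Lie group with a left invariant metric.

The strategy for Theorem \ref{main-thm} is as follows. A geodesic argument extends a congruence of pairs $(x,\gamma x)$ to the whole $\gamma$-orbits, and the Killing form converts this into Killing vector fields which commute with $\gamma$ (see Lemma \ref{lem-field}). This settles the cyclic case. The main difficulty is to pass from single elements to the group. We split the adjoint action of $\Gamma$ into a compact part and an abelian noncompact part (see Lemma \ref{lem-split}). The noncompact part has rank at most $b$, and it is removed with $b+1$ points. The compact part leads to factorizations of compact Lie algebras, which were classified by A.L. Onishchik. Here the passage from elements to the group is automatic, except for the pair $(\f{so}(7),\f g_2)$ (see Proposition \ref{prop-group}). This pair, from which the example in \cite{XD2025} also originates, is the reason for the third point.

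This paper is organized as follows. Section 2 fixes the notation and recalls Onishchik's results. In Section 3 we study isometries satisfying $\Con{2}$, and in Section 4 groups of automorphisms of compact Lie algebras. Theorem \ref{main-thm} is proved in Section 5, and Theorem \ref{sharp-thm} in Section 6.

\section{Preliminaries}

\subsection{Isometries and Killing vector fields}

Let $M$ be a connected homogeneous Riemannian manifold, and $G$ its full isometry group. Then $G$ acts properly, and it has finitely many components. We identify its Lie algebra $\f g$ with the space of Killing vector fields, and we write $\gamma X$ for $\Ad(\gamma)X=\gamma_*X$. A superscript denotes fixed vectors, as in $\f g^\gamma$ and $\f g^\Gamma$. The isotropy subgroup at $x$ is denoted by $H_x$, and its Lie algebra by $\f h_x$. The centralizer of $\Gamma\subset G$ is transitive if and only if $\f g=\f g^\Gamma+\f h_x$ for all $x$.

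The Killing form $\kappa$ of $\f g$ is negative definite on $\f h_x$. Indeed, for $Y\in\f h_x$ the operator $\ad Y$ is skew-symmetric for an $\Ad(H_x)$-invariant inner product, and a central Killing vector field with a zero vanishes identically.

\begin{lemma}\label{lem-easy}
If any $k-1$ elements of $\Gamma$ have a transitive common centralizer, then $\Con{k}$ holds.
\end{lemma}

\begin{proof}
Choose $g$ which commutes with all the $\gamma_1^{-1}\gamma_i$ and maps $x$ to $y$. Then $\gamma_1g\gamma_1^{-1}$ maps each $\gamma_ix$ to $\gamma_iy$.
\end{proof}

\subsection{Factorizations of compact Lie algebras}

Let $\f c$ be a compact Lie algebra. We write $\f p'=[\f p,\f p]$ for a subalgebra $\f p$, and {\it conjugate} will mean conjugate by an inner automorphism. We use two standard facts. First, every automorphism of a compact simple Lie algebra fixes a nonzero vector. Second, an equality $\f c=\f p+\f q$, where $\f p$ and $\f q$ are subalgebras, persists when one of them is replaced by a conjugate. To see this, note that the product $PQ$ of the corresponding connected subgroups is an open orbit of an isometric action on a connected group with a bi-invariant metric, so it is the whole group.

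We call $\f c=\f p+\f q$ a {\it factorization} if both {\it members} $\f p$ and $\f q$ are proper subalgebras. The following results are due to Onishchik \cite{On1962,On1969}. Part (2) is Theorem 4.1 in \cite{On1962}, with the entries for $\f{so}(8)$ identified by triality.

\begin{theorem}\label{thm-oni}
$(1)$ If $\f p$ and $\f q$ are subalgebras of a compact Lie algebra $\f c$ and $\f c=\f p+\f q$, then $\f c'=\f p'+\f q'$.

$(2)$ Up to isomorphism and the order of the members, every factorization $\f s=\f p+\f q$ of a compact simple Lie algebra appears in the following table, with the standard embeddings.
\[
\begin{array}{l|l|l}
\f s&\f p&\f q'\\ \hline
\f{su}(2n),\ n\geq2&\f{sp}(n)&\f{su}(2n-1)\\
\f{so}(2n),\ n\geq4&\f{so}(2n-1)&\f{su}(n);\quad \f{sp}(n/2),\ \f{sp}(n/2)\oplus\f{sp}(1)\ (n\ \mathrm{even});\\
&&\f{spin}(7)\ (n=4);\quad\f{spin}(9)\ (n=8)\\
\f{so}(7)&\f g_2&\f{so}(5),\ \f{so}(6)
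\end{array}
\]
\end{theorem}

We say that a subalgebra $\f p\subset\f s$ is {\it of the first kind} if the pair $(\f s,\f p)$ is isomorphic to one given by the first two columns. A {\it complex reflection} is a unitary matrix $q$ such that $q-1$ has rank one.

\begin{lemma}\label{lem-aut}
Let $\f p\subset\f s$ be of the first kind, and let $\gamma\neq1$ be an automorphism of $\f s$.

$(1)$ If $\f s^\gamma=\f p$, then $\gamma$ is an outer involution.

$(2)$ If $\f s=\f s^\gamma+\f p$ and $\gamma\f p$ is conjugate to $\f p$, then $\gamma$ is inner. For $\f s=\f{su}(2n)$, it is the conjugation by a complex reflection. For $\f s=\f{so}(2n)$ or $\f{so}(7)$, it is the conjugation by a matrix $q$ in $\mathrm{SO}(2n)$ or in $\mathrm{Spin}(7)\subset\mathrm{SO}(8)$, respectively, such that $q+q^t$ is a scalar.
\end{lemma}

\begin{proof}
(1) As $\f p$ has smaller rank than $\f s$, $\gamma$ is not inner. As the $\f p$-module $\f p^\perp$ is absolutely irreducible, $\gamma$ acts on it by $-1$.

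(2) For $\f s=\f{su}(2n)$, the table shows that $\gamma$ fixes $\f{su}(2n-1)$ pointwise. The restriction of $\CC^{2n}$ to this subalgebra is not self-dual, so $\gamma$ is inner, and Schur's lemma gives the assertion.

For $\f s=\f{so}(2n)$, all automorphisms of $\f p$ are inner. So after composition with an inner automorphism, $\gamma$ is trivial on $\f p$ and equals $\pm1$ on $\f p^\perp$. Thus $\gamma$ is the conjugation by some $q\in\mathrm O(2n)$. For $\f s=\f{so}(7)$, it is the conjugation by some $q\in\mathrm{Spin}(7)$. In both cases, $\f s=\f s^\gamma+\f p$ means that the centralizer of $q$ is transitive on the unit sphere, which is $S^{2n-1}$ or $S^7=\mathrm{Spin}(7)/\mathrm G_2$. Hence the symmetric matrix $q+q^t$ is a scalar. Then $q=\cos\vartheta+\sin\vartheta\,J$ for an orthogonal complex structure $J$, and $\det q=1$.
\end{proof}

\section{CW-translations and Killing vector fields}

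\subsection{From congruent pairs to commuting Killing vector fields}

The first lemma rests on an observation of Ozols \cite{Oz1969,Oz1974}: a CW-translation $\gamma$ translates the minimizing geodesics from $x$ to $\gamma x$.

\begin{lemma}\label{lem-orbit}
Let $\gamma$ be a CW-translation of $M$, and suppose that $g\in G$ satisfies $gx=y$ and $g\gamma x=\gamma y$. Then $g\gamma^nx=\gamma^ny$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $c:\R\to M$ be a geodesic such that $c|_{[0,1]}$ is minimizing from $x$ to $\gamma x$. The path $c|_{[1/2,1]}$ followed by $\gamma c|_{[0,1/2]}$ joins $c(1/2)$ to $\gamma c(1/2)$, and its length is the displacement of $\gamma$. So it is minimizing and has no corner. Thus $\gamma c(t)=c(t+1)$ for all $t$, and $c(n)=\gamma^nx$. The geodesic $gc$ is minimizing from $y$ to $\gamma y$, so the same argument gives $gc(n)=\gamma^ny$.
\end{proof}

\begin{lemma}\label{lem-field}
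Assume $\Con{m+1}$ with $m\geq1$. Let $\gamma_1,\dots,\gamma_m\in\Gamma$, $x\in M$ and $v\in T_xM$. Then there exists $X\in\f g$ such that, for each $i$,
\begin{enumerate}
\item $(\gamma_i^nX)(x)=v$ for all $n\in\Z$;
\item the set $\{\gamma_i^nX\mid n\in\Z\}$ is bounded in $\f g$;
\item its closed convex hull contains a vector $X_i\in\f g^{\gamma_i}$, and $X_i(x)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi(y)=(y,\gamma_1y,\dots,\gamma_my)$ takes its values in one $G$-orbit in $M^{m+1}$. This orbit is an embedded submanifold, because the action is proper. Take a smooth curve $y(t)$ with $y(0)=x$ and $y'(0)=v$. Then $\Phi(y(t))=g(t)\Phi(x)$ for a smooth curve $g(t)$ in $G$ with $g(0)=e$. By $\Con{2}$, each $\gamma_i$ is a CW-translation, so Lemma \ref{lem-orbit} gives
\[
\gamma_i^{n}g(t)\gamma_i^{-n}x=y(t),\quad\forall n\in\Z.
\]
Differentiating at $t=0$, we get (1) for $X=g'(0)$.

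By (1), the vectors $\gamma_i^nX$ lie in the affine space $X+\f h_x$. They also lie in one level set of $Y\mapsto\kappa(Y,Y)$. Since $\kappa$ is negative definite on $\f h_x$, this level set meets $X+\f h_x$ in a compact set. This proves (2). For (3), take a limit point of the averages $\frac1l\sum_{n=1}^l\gamma_i^nX$.
\end{proof}

Taking $m=1$, we obtain the cyclic case of Theorem \ref{main-thm}.

\begin{corollary}\label{cor-cyclic}
If $\Con{2}$ holds, then each element of $\Gamma$ has a transitive centralizer.
\end{corollary}

\subsection{Splitting of the adjoint action}

The next lemma is a variant of the results of J. Tits on automorphisms of bounded displacement \cite{Ti1964}. We prove it in the form that we need.

\begin{lemma}\label{lem-split}
Suppose that each element of $\Gamma$ has a transitive centralizer. Then there exist a decomposition $\f g=\f c\oplus\f d$ into $\Ad(G)$-invariant ideals, a compact group $F\subset\mathrm{Aut}(\f g)$, and homomorphisms $\sigma:\Gamma\to F$ and $u:\Gamma\to(\mathrm{Der}(\f g),+)$, such that
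\begin{enumerate}
\item $\Ad(\gamma)=\sigma(\gamma)e^{u(\gamma)}$, and the derivations $u(\gamma)$ have real eigenvalues and commute with $F$ and with each other;
\item $\f c$ is a compact Lie algebra, on which each $u(\gamma)$ vanishes;
\item $F$ is trivial on $\f d$ and preserves $\f c$, and its identity component $F_0$ acts on $\f c$ by inner automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subset\mathrm{Aut}(\f g)$ be the real Zariski closure of $\Ad(G)$, and $\Sigma$ the set of elements of $\mathrm{Lie}(A)$ whose eigenvalues are all real. For $\gamma\in\Gamma$, the hypothesis shows that the $\Ad(G)$-conjugacy class of $\Ad(\gamma)$ is an orbit of the compact group $H_x$ in $\mathrm{End}(\f g)$. Such an orbit is a real algebraic set, so it is invariant under $A$. Hence for $D\in\Sigma$ the curve $e^{tD}\Ad(\gamma)e^{-tD}$, $t\in\R$, is bounded. Its entries are combinations of functions $t^je^{\lambda t}$ with $\lambda$ real, so it is constant. Thus $\Ad(\Gamma)$ lies in the centralizer $B$ of $\Sigma$ in $A$, which is a normal algebraic subgroup of $A$.

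By the Levi and Cartan decompositions, $B=F\exp(\f p)\exp(\f n)$, where $F$ is a maximal compact subgroup, $\f p$ consists of $\R$-diagonalizable elements, and $\exp(\f n)$ is the unipotent radical. Both $\f p$ and $\f n$ lie in $\Sigma$, so they are centralized by $B$. Therefore $\f w=\f p+\f n\subset\Sigma$, and $B$ is the direct product of $F$ and the vector group $\exp(\f w)$. The two projections define $\sigma$ and $u$, and (1) follows.

Being the only maximal compact subgroup of $B$, the group $F$ is normal in $A$. So $\f d=\f g^F$ and its complement $\f c=\mathrm{span}\{X-aX\mid X\in\f g,\ a\in F\}$ are $\Ad(G)$-invariant ideals. Normality also gives
\[
\ad(X-aX)=\ad X-a(\ad X)a^{-1}\in\mathrm{Lie}(F).
\]
Thus $\ad(\f c)\subset\mathrm{Lie}(F)$, and $\f c$ is compact. The center of $\f c$ is central in $\f g$, so $\Ad(G)$, and hence $A$, acts on it through a finite group. This proves (3), and shows that $\f w$ annihilates that center. Finally, each $D\in\f w$ commutes with $\ad(\f c)$, so $D\f c$ is central and $D\f c'=0$. This proves (2).
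\end{proof}

By (1), $\gamma^nX=\sigma(\gamma)^ne^{nu(\gamma)}X$. As $u(\gamma)$ has real eigenvalues, we get
\begin{equation}\label{eq-bounded}
\{\gamma^nX\mid n\in\Z\}\ \mbox{is bounded}\quad\Longleftrightarrow\quad u(\gamma)X=0.
\end{equation}

\section{Groups of automorphisms of compact Lie algebras}\label{sec-alg}

Throughout this section, $\f c$ is a compact Lie algebra, $\f k$ is a subalgebra, and $\Gamma$ is a group which acts on $\f c$ by automorphisms preserving an inner product. We assume that for every $\gamma\in\Gamma$,
\begin{itemize}
\item[(A)] $\gamma\f k$ is conjugate to $\f k$;
\item[(B)] $\f c=\f c^\gamma+\f k$.
\end{itemize}
We want to know when $\f c=\f c^\Gamma+\f k$.

Let $\f s_1,\dots,\f s_p$ be the simple ideals of $\f c$ which are not fixed pointwise by $\Gamma$. They are permuted by $\Gamma$. Denote by $Z_i$ the $\f s_i$-component of $Z\in\f c$, and by $\f k_i$ the projection of $\f k$ to $\f s_i$. We call $\f s_i$ {\it exceptional} if $(\f s_i,\f k_i)\cong(\f{so}(7),\f g_2)$.

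\begin{lemma}\label{lem-perm}
If $\gamma\f s_i=\f s_k$ with $k\neq i$, then $\f k$ projects onto $\f s_i\oplus\f s_k$.
\end{lemma}

\begin{proof}
The surjection $\f c\to\f s_k$, $Z\mapsto Z_k-\gamma Z_i$, vanishes on $\f c^\gamma$. By (B), it maps $\f k$ onto $\f s_k$. So $\f s_k=\f k_k+\gamma\f k_i$. By (A), $\gamma\f k_i$ is conjugate to $\f k_k$. It follows that $\f k_k=\f s_k$ and $\f k_i=\f s_i$. If the projection of $\f k$ to $\f s_i\oplus\f s_k$ were proper, it would be the graph of an isomorphism $\varphi:\f s_i\to\f s_k$, and $\varphi-\gamma$ would be surjective. This is impossible, because $\gamma^{-1}\varphi$ fixes a nonzero vector.
\end{proof}

The next lemma deals with one simple ideal. The first three cases in its proof correspond to the special symmetric spaces in Wolf's work \cite{Wo1961,Wo1962}.

\begin{lemma}\label{lem-simple}
Suppose $\f k_i\neq\f s_i$. Then $\f s_i$ is $\Gamma$-invariant, and the following statements hold.

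$(1)$ $\f k_i'$ is simple. If $\gamma\in\Gamma$ is nontrivial on $\f s_i$, then $\f k_i'\cap(\f s_i^\gamma)'$ is not a member of any factorization of $\f k_i'$.

$(2)$ We have $\f s_i=\f s_i^\Gamma+\f k_i$, except possibly when $\f s_i$ is exceptional and some $\alpha,\beta\in\Gamma$ act on it by noncommuting elements of $\mathrm{Spin}(7)$. For any such pair, $\f s_i^\Gamma=\f s_i^\alpha\cap\f s_i^\beta$.
\end{lemma}

\begin{proof}
The invariance follows from Lemma \ref{lem-perm}. Write $\f s=\f s_i$, and replace $\Gamma$ by its image in $\mathrm{Aut}(\f s)$, which is nontrivial. For each $\gamma\neq1$ we have a factorization $\f s=\f s^\gamma+\f k_i$, and $\gamma\f k_i$ is conjugate to $\f k_i$.

{\it Case 1: $\f k_i$ is not of the first kind.} Then for each $\gamma\neq1$, the subalgebra $\f s^\gamma$ is of the first kind, and $\gamma$ is an outer involution by Lemma \ref{lem-aut}. So $\Gamma$ embeds in $\mathrm{Out}(\f s)\subset S_3$ and has exponent two. Hence it has order two, and (2) holds.

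If $\f s=\f{su}(2n)$, then $\f k_i'=\f{su}(2n-1)$. If $\f s=\f{so}(2n)$, then $\gamma$ is the conjugation by a reflection, so $\f k_i'$ is normalized by an orthogonal matrix of determinant $-1$. The normalizers in $\mathrm O(2n)$ of the symplectic and spin subalgebras in the table are contained in $\mathrm{SO}(2n)$. The normalizer of $\f{su}(n)$ is generated by $\mathrm U(n)$ and the complex conjugation, whose determinant is $(-1)^n$. So $\f k_i'=\f{su}(n)$ with $n$ odd.

{\it Case 2: $(\f s,\f k_i)=(\f{su}(2n),\f{sp}(n))$.} By Lemma \ref{lem-aut}, each $\gamma\neq1$ is given by a complex reflection. If two of these reflections had different mirrors, the fixed space of their product would have dimension exactly $2n-2$. Since $n\geq2$, the product would have no eigenvalue of multiplicity at least $2n-1$, which is impossible. So all the mirrors coincide, and $\f s^\Gamma=\f s^\gamma$ for any $\gamma\neq1$.

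{\it Case 3: $(\f s,\f k_i)=(\f{so}(2n),\f{so}(2n-1))$, $n\geq4$.} Let $\mathbb D$ be the real linear span of the preimage of $\Gamma$ in $\mathrm{SO}(2n)$. It is an algebra closed under transposition. By Lemma \ref{lem-aut}, $d+d^t$ is a scalar for every $d\in\mathbb D$. So the symmetric element $d^td$ is a scalar, which is positive when $d\neq0$. Thus $\mathbb D$ is one of the division algebras $\R$, $\CC$, $\mathbb H$, and transposition is its conjugation. The group of $\mathbb D$-linear orthogonal maps of $\R^{2n}$ is transitive on the sphere, which gives $\f s=\f s^\Gamma+\f k_i$.

{\it Case 4: $\f s$ is exceptional.} In the same way, the preimage of $\Gamma$ in $\mathrm{Spin}(7)\subset\mathrm{SO}(8)$ spans a division algebra $\mathbb D$, and $\f s^\Gamma$ is the centralizer of $\mathbb D$ in $\f s$. If $\mathbb D$ is commutative, it is generated by a lift of one element $\gamma$, and $\f s^\Gamma=\f s^\gamma$. Otherwise $\mathbb D\cong\mathbb H$ is generated by any two noncommuting elements. This completes the proof of (2).

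In all cases $\f k_i'$ is one of the simple algebras $\f{su}(2l-1)$, $\f{sp}(l)$, $\f{so}(2l-1)$, $\f g_2$. By the table, it has a factorization only when $\f k_i=\f{so}(7)\subset\f{so}(8)$, in Case 3. Then $\f s^\gamma=\f u(4)$ and $\f k_i'\cap(\f s^\gamma)'=\f{su}(3)$, which is not a member of a factorization of $\f{so}(7)$. This proves (1).
\end{proof}

\begin{lemma}\label{lem-link}
No simple ideal of $\f k$ has nonzero projections to two different $\f s_i$.
\end{lemma}

\begin{proof}
Every $\f k_i'$ is simple, so exactly one simple ideal of $\f k$ has a nonzero projection to $\f s_i$. Write $i\sim j$ if this ideal is the same for $\f s_i$ and $\f s_j$. This is an equivalence relation, and it is preserved by $\Gamma$ because of (A).

Assume that $i\sim j$ and $i\neq j$. Then the projection of $\f k'$ to $\f s_i\oplus\f s_j$ is the graph of an isomorphism $\varphi:\f k_i'\to\f k_j'$. A group is never the union of two proper subgroups, so some $\gamma\in\Gamma$ fixes neither $\f s_i$ nor $\f s_j$ pointwise.

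First suppose that $\gamma$ preserves both ideals. Put $\f z_i=(\f s_i^\gamma)'$ and $\f z_j=(\f s_j^\gamma)'$. By (B) and Theorem \ref{thm-oni}(1),
\[
\f s_i\oplus\f s_j=(\f z_i\oplus\f z_j)+\mathrm{graph}(\varphi).
\]
Decomposing the vectors $(X,0)$ with $X\in\f k_i'$, we get
\[
\f k_i'=(\f k_i'\cap\f z_i)+\varphi^{-1}(\f k_j'\cap\f z_j).
\]
Both summands are proper, since $\f z_i+\f k_i'=\f s_i\neq\f z_i$, and likewise for $j$. By Lemma \ref{lem-simple}(1), we must have $\f k_i=\f s_i$ and $\f k_j=\f s_j$. So $\f s_i=\f s_i^\alpha+\f s_i^\beta$ is a factorization, where $\alpha=\gamma|_{\f s_i}$ and $\beta=\varphi^{-1}\gamma\varphi$. By (A), the graphs of $\varphi$ and $\gamma\varphi\gamma^{-1}$ are conjugate, so $\beta\alpha^{-1}$ is inner. One member, say $\f s_i^\alpha$, is of the first kind. Then $\alpha$ is outer by Lemma \ref{lem-aut}(1). On the other hand, $\beta\f s_i^\alpha$ is conjugate to $\f s_i^\alpha$, so $\beta$ is inner by Lemma \ref{lem-aut}(2). This is a contradiction.

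Now suppose that $\gamma$ moves one of the two ideals, say $\gamma\f s_i=\f s_k\neq\f s_i$, and let $\gamma\f s_j=\f s_l$. Then $k\sim l$, while $k\not\sim i$ by Lemma \ref{lem-perm}. So $i,j,k,l$ are distinct, and by the same lemma $\f k$ projects onto each of the four ideals. Its projections to $\f s_i\oplus\f s_j$ and $\f s_k\oplus\f s_l$ are therefore the graphs of isomorphisms $\varphi$ and $\psi$. The surjection
\[
\f c\to\f s_j\oplus\f s_l,\qquad Z\mapsto(Z_j-\varphi Z_i,\ Z_l-\psi Z_k),
\]
vanishes on $\f k$, so it is surjective on $\f c^\gamma$. Consequently the map
\[
\f s_i\oplus\f s_j\to\f s_j\oplus\f s_l,\qquad(X,Y)\mapsto(Y-\varphi X,\ \gamma Y-\psi\gamma X),
\]
is surjective, and hence injective. But it annihilates $(X,\varphi X)$, where $X\neq0$ is a fixed vector of the automorphism $(\psi\gamma)^{-1}\gamma\varphi$ of $\f s_i$. This is again a contradiction.
\end{proof}

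\begin{proposition}\label{prop-group}
If $\f s_i=\f s_i^\Gamma+\f k_i$ for every exceptional ideal $\f s_i$, then $\f c=\f c^\Gamma+\f k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-simple} and Theorem \ref{thm-oni}(1), $\f s_i=(\f s_i\cap\f c^\Gamma)+\f k_i'$ for every $i$. By Lemma \ref{lem-link}, $\f k'$ projects onto $\f k_1'\oplus\cdots\oplus\f k_p'$. The remaining simple ideals of $\f c$ lie in $\f c^\Gamma$. Hence $\f c'\subset\f c^\Gamma+\f k$. By (A), $\Gamma$ acts on $\f c/(\f c'+\f k)$, and by (B) this action is trivial. Since $\Gamma$ preserves an inner product, $\f c^\Gamma$ maps onto this quotient, and the proposition follows.
\end{proof}

\section{Proof of the homogeneity criterion}

We now prove Theorem \ref{main-thm}. By Proposition \ref{prop-wolf}, (1) implies (3) and all the conditions $\Con{k}$. The statement about cyclic groups follows from Corollary \ref{cor-cyclic}.

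Assume (3), and fix $x\in M$ and $\gamma_1,\dots,\gamma_k\in\Gamma$. Each configuration $(\gamma_1y,\dots,\gamma_ky)$ is congruent to one with entries in the countable set $\Gamma x$. So these configurations lie in countably many $G$-orbits, which are closed in $M^k$. This gives a partition of $M$ into countably many closed sets. By Sierpi\'nski's theorem, a compact interval has no nontrivial partition of this kind. As $M$ is path connected, there is only one orbit. Thus (3) implies (2).

It remains to prove that (2) implies (1), so we assume $\Con{N}$ in the rest of this section. By Corollary \ref{cor-cyclic}, we may use Lemma \ref{lem-split} and its notation. Since $u$ is a homomorphism, the span of $u(\Gamma)$ has dimension $r\leq b$. Put $m=\max\{2,r\}$, so that $\Con{m+1}$ holds. We call $(\gamma_1,\dots,\gamma_m)\in\Gamma^m$ a {\it spanning tuple} if the $u(\gamma_i)$ have the same span as $u(\Gamma)$.

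\begin{lemma}\label{lem-approx}
For any $\alpha,\beta\in\Gamma$, there are spanning tuples for which $\sigma(\gamma_1)$ and $\sigma(\gamma_2)$ are arbitrarily close to $\sigma(\alpha)$ and $\sigma(\beta)$.
\end{lemma}

\begin{proof}
Take a spanning tuple $(\delta_1,\dots,\delta_m)$. Then $(\alpha\delta_1^n,\beta\delta_2^n,\delta_3,\dots,\delta_m)$ is spanning for all large $n$. Since $F$ is compact, $(\sigma(\delta_1)^n,\sigma(\delta_2)^n)$ tends to the identity along some sequence $n\to\infty$.
\end{proof}

Consider the $\Gamma$-invariant subalgebra
\[
\f b=\bigcap_{\gamma\in\Gamma}\ker u(\gamma)=\f c\oplus(\f b\cap\f d).
\]
The group $\Gamma$ acts on $\f c$ through $\sigma$, and trivially on $\f b\cap\f d$. Fix any $x\in M$, and let $\f k$ be the projection of $\f b\cap\f h_x$ to $\f c$.

\begin{lemma}\label{lem-AB}
The connected subgroup of $G$ with Lie algebra $\f b$ is transitive, and $(\f c,\f k,\Gamma)$ satisfies the conditions {\rm(A)} and {\rm(B)} of Section \ref{sec-alg}.
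\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-field} to a spanning tuple. By (\ref{eq-bounded}), the field $X$ is annihilated by each $u(\gamma_i)$, so it belongs to $\f b$. Thus the fields in $\f b$ span every tangent space, which gives the transitivity. The subgroup in question acts on $\f c$ by inner automorphisms. It conjugates $\f b\cap\f h_x$ to $\f b\cap\f h_{\gamma x}=\gamma(\f b\cap\f h_x)$, so (A) holds.

The fields $X_i$ of Lemma \ref{lem-field} also belong to $\f b$. So $\f b=\f b^{\gamma_i}+\f b\cap\f h_x$, and (B) holds for each entry of a spanning tuple.

Now let $\alpha\in\Gamma$ be arbitrary, and choose a spanning tuple with $\sigma(\gamma_1)$ close to $\sigma(\alpha)$. By the slice theorem for the conjugation action, $\sigma(\gamma_1)$ is conjugate under $F_0$ to $\sigma(\alpha)e^Y$, where $Y\in\mathrm{Lie}(F)$ is small and commutes with $\sigma(\alpha)$. When $Y$ is small enough, simultaneous diagonalization shows that every fixed vector of $\sigma(\alpha)e^Y$ is fixed by $\sigma(\alpha)$. Hence $\f c^\alpha$ contains a conjugate of $\f c^{\gamma_1}$, and $\f c=\f c^\alpha+\f k$.
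\end{proof}

To treat the exceptional ideals, we use the fact that $G$ is the full isometry group.

\begin{lemma}\label{lem-g2}
If $\f s\cong\f{so}(7)$ is an ideal of $\f g$, then $\f s\cap\f h_x$ is not isomorphic to $\f g_2$.
\end{lemma}

\begin{proof}
Assume conversely that $\f s\cap\f h_x=\f g_2$, and write $\f g=\f s\oplus\f r$ as a sum of ideals. The projection of $\f h_x$ to $\f s$ normalizes $\f g_2$, so it equals $\f g_2$. Thus $\f h_x=\f g_2\oplus(\f h_x\cap\f r)$. Since $M$ is simply connected, it is equivariantly diffeomorphic to a product $S^7\times M'$, where $\mathrm{Spin}(7)$ acts only on the first factor. This group is transitive on the unit tangent bundle of the round sphere $S^7$. So the length of a tangent vector $(v,v')$ of $M$ depends only on $v'$ and the round length of $v$. Hence $\mathrm{SO}(8)$ acts on $M$ by isometries. Then $\f s$ is a proper ideal of $\f{so}(8)\subset\f g$, which is absurd.
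\end{proof}

\begin{lemma}\label{lem-exc}
For every exceptional ideal $\f s_i$ we have $\f s_i=\f s_i^\Gamma+\f k_i$.
\end{lemma}

\begin{proof}
Let $\f a$ be the sum of $\f s_1,\dots,\f s_p$ and the center of $\f c$. It is an ideal of $\f g$, so $\f a\cap\f h_x$ is an ideal of $\f k$. We claim that its projection to $\f s_i$ is zero. Otherwise it contains a simple ideal of $\f k$ which projects onto $\f k_i=\f g_2$. This simple ideal has zero projection to the center, and by Lemma \ref{lem-link} to the other $\f s_j$. So it lies in $\f s_i$. Since $\f s_i\cap\f h_x\subset\f k_i$, we get $\f s_i\cap\f h_x=\f g_2$, contrary to Lemma \ref{lem-g2}. The claim is proved.

By Lemma \ref{lem-simple}(2), we may assume that some $\alpha,\beta\in\Gamma$ act on $\f s_i$ by noncommuting elements of $\mathrm{Spin}(7)$. This is an open condition on $(\sigma(\alpha),\sigma(\beta))$. So by Lemma \ref{lem-approx}, we may assume that $\alpha$ and $\beta$ are the first two entries of a spanning tuple. For any $v\in T_xM$, let $X\in\f b$ be the field given by Lemma \ref{lem-field} for this tuple. Then $\alpha X-X$ and $\beta X-X$ vanish at $x$. They also lie in $\f a$, because $\Gamma$ acts trivially on $\f b/\f a$. By the claim, the $\f s_i$-component of $X$ belongs to $\f s_i^\alpha\cap\f s_i^\beta=\f s_i^\Gamma$. These fields $X$, together with $\f b\cap\f h_x$, span $\f b$. Projecting to $\f s_i$, we obtain the lemma.
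\end{proof}

Now Proposition \ref{prop-group} gives $\f c=\f c^\Gamma+\f k$. Since $\Gamma$ acts trivially on $\f b\cap\f d$, it follows that $\f b=\f b^\Gamma+\f b\cap\f h_x$. So the $\Gamma$-invariant Killing vector fields span $T_xM$. As $x$ was arbitrary, the centralizer of $\Gamma$ is transitive, and $\Gamma\backslash M$ is homogeneous. This completes the proof of Theorem \ref{main-thm}.

\begin{remark}\label{rem-finsler}
The same proof applies to Finsler metrics. The isometry group $G$ of a Finsler manifold is a closed subgroup of the isometry group of a canonically associated Riemannian metric \cite{MT2012}. The conditions $\Con{k}$ refer only to the action of $G$, so this Riemannian metric can be used in Lemma \ref{lem-orbit}. The only other use of the metric is in Lemma \ref{lem-g2}, whose proof is valid for any norm.
\end{remark}

\section{Counter examples with fewer points}

\subsection{Two points do not suffice}

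We use the metrics on $\mathrm{Spin}(7)$ which Xu and Deng restricted to $\mathrm{Sp}(2)$ in \cite{XD2025}.

\begin{example}\label{ex-spin}
Let $M$ be $\mathrm{Spin}(7)$, with the left invariant metric obtained from a bi-invariant one by rescaling the orthogonal complement of $\f g_2$ by a positive factor $s\neq1$. By \cite{OT1976}, its connected isometry group consists of the left translations by $\mathrm{Spin}(7)$ composed with the right translations by $\mathrm G_2$. In Clifford algebra notation, let
\[
Q=\{\pm1,\ \pm e_1e_2,\ \pm e_2e_3,\ \pm e_3e_1\}
\]
act by left translations. Each element of $Q$ commutes with a conjugate of $\mathrm{Spin}(5)$. Since $\f{so}(7)=\f{so}(5)+\f g_2$, each element has a transitive centralizer, and $\Con{2}$ holds. On the other hand, $\f g^Q=\f{so}(4)\oplus\f g_2$ has dimension $20$, while $\dim M=21$. So $Q\backslash M$ is not homogeneous.

The product of $Q\backslash M$ with a flat torus of dimension $b$ has first Betti number $b$ and satisfies $\Con{2}$. It is not homogeneous either, because the isometry group of $M\times\R^b$ is the product of the isometry groups of the factors.
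\end{example}

This proves Theorem \ref{sharp-thm}(1) for $b\leq2$.

\subsection{The number of points grows with the Betti number}

The idea is that $\mathrm{SU}(n)$ and $\mathrm U(n)$ have the same orbits on $(n-1)$-tuples of vectors in $\CC^n$, but not on $n$-tuples. We construct a homogeneous space in which a translation in one direction forces a rotation of $\CC^n$ with a prescribed determinant.

Fix $n\geq2$, let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and write $\ii=\sqrt{-1}$. Let
\[
W=\Lambda^0\CC^n\oplus\Lambda^1\CC^n\oplus\cdots\oplus\Lambda^{n-1}\CC^n,
\]
with the natural representation $\rho:\mathrm{SU}(n)\to\mathrm{SU}(W)$. We identify $\Lambda^n\CC^n$ with $\Lambda^0\CC^n$ by $e_1\wedge\cdots\wedge e_n=1$. Then exterior multiplication by $z\in\CC^n$ is a traceless operator $A_z$ on $W$, and $\rho(h)A_z\rho(h)^{-1}=A_{hz}$ for $h\in\mathrm{SU}(n)$. Define a real linear map $\varphi:\f{su}(W)\to\CC^n$ by
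\[
\mathrm{tr}(UA_z)=\langle z,\varphi(U)\rangle,\quad\forall z\in\CC^n,
\]
where the Hermitian product is linear in the first variable. The map $\varphi$ is nonzero and $\mathrm{SU}(n)$-equivariant, so it is surjective.

\begin{lemma}\label{lem-phi}
If $Y\in\f{su}(W)$ and $a\in\R$ satisfy $\varphi\circ\ad Y=\ii a\varphi$, then $a=0$ and $Y=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\mathrm{tr}(U([A_z,Y]+\ii aA_z))=0$ for all $U\in\f{su}(W)$. Hence $[Y,A_z]=\ii aA_z$ for all $z$. The operator $E=A_{e_1}\cdots A_{e_n}$ then satisfies $[Y,E]=\ii naE$, so it is nilpotent if $a\neq0$. But $E$ fixes $1\in\Lambda^0\CC^n$. Thus $a=0$.

Now $Y$ commutes with all $A_z$ and their adjoints. So it commutes with $\sum_jA_{e_j}^*A_{e_j}$, which acts on $\Lambda^l\CC^n$ as the scalar $n-l$. Hence $Y$ preserves the line $\Lambda^0\CC^n$. This line generates $W$ under the $A_z$, so $Y$ is a scalar. Being traceless, it is zero.
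\end{proof}

Let $P=\mathrm{SU}(W)$, with a bi-invariant metric $g_P$, and let $\theta=\varphi(p^{-1}dp)$, which is a left invariant $\CC^n$-valued $1$-form on $P$. On the simply connected manifold $M=\R\times P\times\CC^n$, with coordinates $(t,p,z)$, consider the metric
\[
dt^2+g_P+|\omega|^2,\qquad\mbox{where}\quad\omega=dz+e^{\ii t}\theta.
\]
The left translations of $P$ and the translations of $\CC^n$ are isometries. So are the maps
\[
T_{s,h}(t,p,z)=(t+s,\ p\rho(h)^{-1},\ e^{\ii s}hz),\qquad s\in\R,\ h\in\mathrm{SU}(n),
\]
because $T_{s,h}^*\omega=e^{\ii s}h\omega$. In particular, $M$ is the Lie group $(\R\ltimes\CC^n)\times P$ with a left invariant metric. Let $\f v\cong\CC^n$ be the subalgebra of $\f g$ formed by the infinitesimal translations of $\CC^n$. The projection $M\to\R\times P$ is a Riemannian submersion, whose fibers are tangent to $\f v$ and whose horizontal distribution is $\ker\omega$.

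\begin{lemma}\label{lem-nontrans}
If a Killing vector field $X$ on $M$ is invariant under the translations by $\Z^n\subset\CC^n$, then $dt(X)=0$.
\end{lemma}

\begin{proof}
First consider any $X\in\f g$ which normalizes $\f v$. Its flow acts on $\f v=\CC^n$ by $e^{sB}$ for a real linear map $B$, and it preserves $\ker\omega$. So $\mathcal L_X\omega=B\omega$. Moreover, $X$ projects to a Killing vector field $a\partial_t+Y+Y'$ on $\R\times P$, where $a\in\R$, $Y$ is left invariant and $Y'$ is right invariant. The form $d\omega=d(e^{\ii t}\theta)$ is pulled back from $\R\times P$. Comparing the terms containing $dt$ in $\mathcal L_Xd\omega=B\,d\omega$, we get
\[
\ii e^{\ii t}(\ii a\varphi-\varphi\circ\ad Y)=B\circ(\ii e^{\ii t}\varphi),\quad\forall t\in\R.
\]
Since $\varphi$ is surjective, $B$ is complex linear. If $B=0$, then $a=0$ and $Y=0$ by Lemma \ref{lem-phi}.

Next we show that $\f v$ is an ideal of $\f g$. The Killing vector fields of bounded length form an ideal $\f j$, which contains $\f v$ and the infinitesimal left translations of $P$. The group $\Ad(G)$ preserves the supremum norm on $\f j$, so $\f j$ is a compact Lie algebra. Write $\f j=\f z\oplus\f j'$, where $\f z$ is its center. The projection of $\f v$ to $\f j'$ is an abelian subalgebra, normalized by the group of the maps $T_{0,h}$. This connected group acts on $\f j'$ by inner automorphisms, so it centralizes every abelian subalgebra that it normalizes. As $\f v$ is a nontrivial irreducible $\mathrm{SU}(n)$-module, the projection is zero. Thus $\f v\subset\f z$.

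Conversely, let $X\in\f z$. Then $B=0$, so $a=0$ and $Y=0$. Also $Y'=0$, because $X$ commutes with the left translations of $P$. So $X$ is vertical, and $d(\omega(X))=\mathcal L_X\omega=0$, i.e., $X\in\f v$. Therefore $\f v=\f z$ is an ideal of $\f g$.

Finally, if $X\in\f g$ is invariant under the translations by $\Z^n$, then $Be_j=0$ for all $j$. Since $B$ is complex linear, $B=0$, and hence $dt(X)=a=0$.
\end{proof}

Let $\widehat\Gamma\cong\Z^{2n+1}$ be the group of the isometries
\[
(t,p,z)\mapsto(t+2\pi l,\ p,\ z+w),\qquad l\in\Z,\ w\in\Z[\ii]^n,
\]
and let $\Gamma\cong\Z^n$ be the subgroup given by $l=0$ and $w\in\Z^n$. Both groups act freely and properly discontinuously, and $\widehat\Gamma\backslash M$ is closed.

\begin{lemma}\label{lem-sub}
Any $n-1$ elements of $\widehat\Gamma$ have a transitive common centralizer.
\end{lemma}

\begin{proof}
The vectors $w$ of these elements lie in a complex hyperplane of $\CC^n$. For each $s\in\R$, there is $h\in\mathrm{SU}(n)$ which acts on this hyperplane as $e^{-\ii s}$. Then $T_{s,h}$ commutes with the given elements. So do the left translations of $P$ and the translations of $\CC^n$, and together these isometries generate a transitive group.
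\end{proof}

By Lemma \ref{lem-nontrans} and Proposition \ref{prop-wolf}, neither $\Gamma\backslash M$ nor $\widehat\Gamma\backslash M$ is homogeneous. The quotient $\Gamma\backslash M$ has first Betti number $n$, and it satisfies $\Con{n}$ by Lemma \ref{lem-sub} and Lemma \ref{lem-easy}. This proves Theorem \ref{sharp-thm}(1) for $b=n\geq3$. For $n=k+1$, Lemma \ref{lem-sub} shows that the closed manifold $\widehat\Gamma\backslash M$ has the property stated in Theorem \ref{sharp-thm}(2). This completes the proof of Theorem \ref{sharp-thm}.

\end{document}
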